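\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HS}{{\mathrm{HS}}}

\title[Triangulations of a triangle times a simplex]
{The Flip Diameter and the Number of Triangulations of the Product of a Triangle and a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
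We prove that the graph of bistellar flips between triangulations of $\Delta^2\times\Delta^{k-1}$ has diameter and radius exactly $3\binom k2$. We also prove that the number of these triangulations is
$k!\,\exp(\beta k^2/2+\gamma k+O(\log^3k))$,
where $\beta\simeq0.323$ is the maximum entropy of lozenge tilings and $\gamma$ is a positive constant. Santos had obtained the order of magnitude of the diameter, and the count with an error $o(k^2)$ in the exponent.
\end{abstract}

\maketitle

\section*{Introduction}

Let $T_k$ be an equilateral triangle of side $k$, and let $l_k$ be the number of its tilings by $\binom k2$ lozenges and $k$ upward unit triangles. Using the Cayley Trick, Santos~\cite{Santos} identified these tilings, with their triangles labeled, with the triangulations of $\Delta^2\times\Delta^{k-1}$. His main theorem says that the graph of flips between the triangulations is connected, with diameter $\Theta(k^2)$, and that
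\begin{equation}\label{eq:santos}
\log l_k=\frac{\beta}{2}k^2+o(k^2),\qquad
\beta=-\frac3\pi\int_0^{\pi/3}\log(2\sin t)\,dt\simeq0.32306594
\end{equation}
(see~\cite[Theorem 4.9]{Santos}). It also lists $l_k$ for $k\le16$. We sharpen both asymptotic statements.

\begin{theoremintro}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}
\item (Theorem~\ref{thm:diameter}) The graph of bistellar flips between triangulations of $\Delta^2\times\Delta^{k-1}$ has diameter exactly $3\binom k2$. Every triangulation is at this distance from some other one.
\item (Theorem~\ref{thm:count}) There are absolute constants $\gamma>1.46$ and $C$ such that the number $k!\,l_k$ of triangulations of $\Delta^2\times\Delta^{k-1}$ satisfies
\[
\frac\beta2k^2+\gamma k-C\log^3k\ \le\ \log l_k\ \le\ \frac\beta2k^2+\gamma k .
\]
\end{enumerate}
\end{theoremintro}

The best previous bounds that we know for the diameter are $\binom k2$ and $\frac{13}3\binom k2$, from~\cite[Corollary 4.5]{Santos} and the remark after it. We borrow from that remark the idea of averaging over the sides of $T_k$. Yao and Yudin~\cite{YaoYudin} showed that a different graph, that of unlabeled tilings under all trapezoid flips (bistellar or not), has diameter $\frac23k^2-O(k)$. For a larger first factor, Liu proved that the graph of flips of $\Delta^3\times\Delta^{k-1}$ is connected~\cite{Liu3}, and that the one of $\Delta^4\times\Delta^{k-1}$ is disconnected for large $k$~\cite{Liu4}.

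We know of no earlier improvement of~(\ref{eq:santos}), whose proof rests on the variational principle of Cohn, Kenyon and Propp~\cite{CKP}. Regular triangulations of products of simplices, which are far fewer, are counted in~\cite{ACGG}. Yan~\cite{Yan} has an exact formula for a triangular region with jagged sides that is tiled by lozenges alone. The difficulty with $l_k$ is that the $k$ triangles can be anywhere. The choice of their positions could a priori add a term of order $k\log k$ to $\log l_k$, and part (2) shows that it does not. Part (1) is optimal. We do not claim this of the exponent $3$ in part (2), and we have no closed form for $\gamma$; see Question~\ref{q:log}.

To prove part (2) we regard tilings as matchings of the hexagonal lattice, and allow every vertex to stay unmatched at a small weight. An inequality of Heilmann and Lieb~\cite{HL} bounds the interaction between two parts of a region by the mean flux of the matching between them. Conversely, if a disc interacts weakly with the distant boundary, then the mean flux in it is small. Playing these two bounds against each other makes both polylogarithmic. As a result, the logarithm of the weighted number of matchings is almost a sum of local terms.

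Section~\ref{sec:tilings} recalls what we need about tilings, and Section~\ref{sec:diameter} computes the diameter. Section~\ref{sec:matchings} collects inequalities for matchings, which Section~\ref{sec:count} uses to count tilings. The last two sections are independent of Section~\ref{sec:diameter}. Logarithms are natural, and $C,c$ denote positive absolute constants that may change from line to line.

\section{Lozenge tilings and their boundary orders}\label{sec:tilings}

Everything in this section comes from~\cite{Santos} and~\cite{AC}.

\subsection{Arms and flips}
A \emph{labeled tiling} is a tiling of $T_k$ as above with its triangles labeled $1,\dots,k$. Labeled tilings correspond bijectively to triangulations of $\Delta^2\times\Delta^{k-1}$~\cite[Theorem 3.2 and Corollary 3.3]{Santos}, and we identify the two.

Number the bottom, right and left sides of $T_k$ as $0,1,2$. From the edge of triangle $i$ parallel to side $s$ starts a strip of lozenges, perhaps empty, glued along edges parallel to that side. It ends at a unit segment of side $s$, and is called an \emph{arm} of $i$. Its number of lozenges is the \emph{height} of $i$ over side $s$. Every lozenge with an edge parallel to side $s$ lies in exactly one arm going to side $s$.

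A triangle and an adjacent lozenge form a trapezoid, which has exactly one other tiling. Passing to it, with the label kept, is a \emph{trapezoid flip}. By~\cite[Proposition 4.3]{Santos}, a trapezoid flip is a bistellar flip if the two arms that leave through the long side of the trapezoid run side by side up to the boundary of $T_k$.

\subsection{Boundary orders}
Reading the ends of the arms counterclockwise, we get from a labeled tiling $\T$ a linear order $\pi_s(\T)$ of the labels on each side $s$. The reverse of an order $\pi$ is denoted $\bar\pi$. For a pair $i<j$, let $x_s^{ij}$ be $+1$ if $i$ precedes $j$ in $\pi_s(\T)$, and $-1$ otherwise. This sign records which diagonal the triangulation uses in the square face (edge $s$)$\,\times\,$(edge $ij$) of $\Delta^2\times\Delta^{k-1}$.

\begin{theorem}[Ardila and Ceballos~{\cite[Theorem 4.2]{AC}}]\label{thm:AC}
Three orders come from a labeled tiling if and only if no pair has $x_0^{ij}=x_1^{ij}=x_2^{ij}$.
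\end{theorem}

\section{The diameter of the graph of flips}\label{sec:diameter}

Put $N=\binom k2$, and let $H_s(\T)$ be the sum of the heights of the triangles of $\T$ over side $s$. Each lozenge has edges parallel to two sides, so
\begin{equation}\label{eq:heights}
H_0(\T)+H_1(\T)+H_2(\T)=2N.
\end{equation}

\subsection{Paths between staircases}
The \emph{staircase} $\St_s(\pi)$ is the unique labeled tiling whose triangles all lie along side $s$, in the order $\pi$. The first lemma is contained in the proof of~\cite[Theorem 4.4]{Santos}. We repeat the argument, since we need the exact length and endpoint of the path.

\begin{lemma}\label{lem:push}
There is a path of $H_s(\T)$ bistellar flips from $\T$ to $\St_s(\pi_s(\T))$.
\end{lemma}

\begin{proof}
Assume $s=0$, number the rows from $0$ upwards, and call a lozenge \emph{vertical} if it has no horizontal edge. Suppose the largest height of a triangle is $h>0$. Then all downward unit triangles in rows $h$ and above belong to vertical lozenges.

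Each triangle of height $h$ forms a trapezoid with the lozenge under it. By symmetry we may assume that the long side of one of these trapezoids faces left, and we take the leftmost such trapezoid. Suppose its long side is not in the boundary, and let $d$ be the downward unit triangle of row $h-1$ adjacent to that side. If $d$ formed a lozenge with its left neighbor, then on top of $d$ there would be a triangle of height $h$ whose trapezoid faces left, contrary to our choice. So $d$ is in a vertical lozenge. It follows that both arms leaving the long side consist of vertical lozenges, and they run side by side.

Hence the flip in this trapezoid is bistellar. It removes the first lozenge from one arm going to side $0$ and leaves the other arms going to that side unchanged. So it lowers $H_0$ by one and preserves $\pi_0$.
\end{proof}

Let $\agr(\pi,\rho)$ be the number of pairs that $\pi$ and $\rho$ order in the same way.

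\begin{lemma}\label{lem:turn}
For $s\ne t$ there is a path of $N+\agr(\pi,\rho)$ bistellar flips from $\St_s(\pi)$ to $\St_t(\rho)$.
\end{lemma}

\begin{proof}
The symmetries of $T_k$ preserve $\agr$, because a reflection reverses all the orders. So assume $s=1$ and $t=0$. Let $u_0,\dots,u_{k-1}$ be the labels in the order $\pi$.

For each order $\sigma$ we define a tiling $R(\sigma)$. Mark the $k-h$ unit segments at the bottom of row $h$ with $u_h,\dots,u_{k-1}$, placed from left to right according to $\sigma$. Put triangle $u_h$ on the segment marked $u_h$, and fill the rest of the row with lozenges. Each lozenge joins two segments with the same mark, so $\pi_0(R(\sigma))=\sigma$. Also $H_0(R(\sigma))=0+1+\dots+(k-1)=N$, and $R(\bar\pi)=\St_1(\pi)$.

Suppose that $u_h$ and $u_{h'}$, with $h<h'$, are consecutive in $\sigma$. Exchanging them moves the triangle of row $h$ by one unit and moves no other triangle. This is a trapezoid flip with horizontal long side. The two arms that leave this side are those of $u_h$ and $u_{h'}$, which are adjacent in every lower row. So the flip is bistellar.

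Thus $\agr(\pi,\rho)$ flips lead from $R(\bar\pi)$ to $R(\rho)$. By Lemma~\ref{lem:push}, $N$ more lead to $\St_0(\rho)$.
\end{proof}

\subsection{The exact diameter}

\begin{theorem}\label{thm:diameter}
For every triangulation $\T$ of $\Delta^2\times\Delta^{k-1}$, the largest flip distance from $\T$ to another triangulation is $3N$.
\end{theorem}

\begin{proof}
Let $\T'$ be any triangulation. For $s\neq t$, Lemmas~\ref{lem:push} and~\ref{lem:turn} give
\[
\dist(\T,\T')\le H_s(\T)+N+\agr(\pi_s(\T),\pi_t(\T'))+H_t(\T').
\]
We add these six inequalities. By~(\ref{eq:heights}), the terms other than $\agr$ add up to $4N+6N+4N=14N$. A pair of labels with sign vectors $x$ in $\T$ and $y$ in $\T'$ contributes to the remaining terms the amount
\[
\sum_{s\ne t}\frac{1+x_sy_t}2=3+\frac12\Big[\Big(\sum_sx_s\Big)\Big(\sum_ty_t\Big)-x\cdot y\Big].
\]
By Theorem~\ref{thm:AC}, both sums in the bracket are $\pm1$. If $y=-x$, the bracket equals $-1+3=2$. Otherwise $x\cdot y\ge-1$, and the bracket is at most $2$. So each pair contributes at most $4$, and $6\dist(\T,\T')\le18N$.

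For the lower bound, Theorem~\ref{thm:AC} provides a triangulation $\T'$ whose three orders are the reverses of those of $\T$. Then $\T$ and $\T'$ use different diagonals in all $3N$ square faces. A bistellar flip removes only faces that contain a fixed half of the circuit supporting it, and here each half of a circuit has at least two points. So a flip removes at most one edge, and $\dist(\T,\T')\ge3N$.
\end{proof}

\section{Lozenge tilings as matchings}\label{sec:matchings}

The unit triangles of the plane, represented by their centers, are the vertices of the hexagonal lattice. We call the upward ones \emph{white}, with sign $\epsilon_v=1$, and the downward ones \emph{black}, with sign $\epsilon_v=-1$. Given a finite vertex set $V$ and weights $z_v\ge0$, let
\[
Z(V)=\sum_M\ \prod_{v\in V\text{ not covered by }M}z_v ,
\]
where $M$ runs over all matchings of the subgraph induced on $V$. Uncovered vertices are called \emph{monomers}. We write $Z_\mu$ when all weights equal $\mu$.

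Given $k$, the \emph{cells} are the triangles, upward and downward, of the triangular grid of side $k$. Thus $T_{nk}$ consists of $n^2$ cells.

\subsection{A correlation inequality}

\begin{lemma}[Heilmann and Lieb~\cite{HL}]\label{lem:HL}
For distinct $u,v\in V$,
\[
\epsilon_u\epsilon_v\big(Z(V)Z(V-u-v)-Z(V-u)Z(V-v)\big)\le0 .
\]
\end{lemma}

\begin{proof}
Each product counts pairs of matchings. In the union of such a pair, the component of $u$ is an alternating path starting at $u$, perhaps with no edges. Exchange the two matchings along it. This is a weight-preserving bijection between the pairs of the two kinds whose path does not end at $v$. A path that ends at $v$ has odd length in the first product and even length in the second.
\end{proof}

For a finite set $B$ of black vertices, let $g(B)$ be the logarithm of the number of matchings of the lattice that cover $B$ and no other black vertex. There is at least one, made of parallel edges. Lemma~\ref{lem:HL}, with weight $1$ on white vertices and $0$ on black ones, gives $g(B)+g(B-u-v)\le g(B-u)+g(B-v)$. That is, $g$ is submodular.

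Let $B_k$ be the set of black vertices of $T_k$. All their neighbors are in $T_k$. Hence $g(B_k)=\log l_k$, and $g$ is additive over distinct upward cells.

\begin{proposition}\label{prop:super}
For every $k$, \ $\log l_{2k}\ge2\log l_k+\beta k^2$.
\end{proposition}

\begin{proof}
Consider the $\binom n2$ translates of $T_{2k}$ that are unions of cells of $T_{nk}$, for $n\ge2$. Each downward cell lies in exactly one of them. Each upward cell lies in one, two or three, and in three with $O(n)$ exceptions. Let $U_j$ be the set of black vertices that lie in at least $j$ translates.

Start with the family of black vertex sets of the translates, and repeatedly replace two incomparable members by their union and intersection. The sum of the values of $g$ does not increase. The sum of the squared sizes increases, so the process stops at a chain, whose nonempty members must be among $U_1,U_2,U_3$. Now $U_1=B_{nk}$, and each of $U_2$ and $U_3$ is the set of black vertices of $n^2/2-O(n)$ upward cells. Therefore
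\[
\binom n2\log l_{2k}\ge g(U_1)+g(U_2)+g(U_3)=\log l_{nk}+(n^2-O(n))\log l_k .
\]
Divide by $n^2/2$, let $n\to\infty$ and use~(\ref{eq:santos}).
\end{proof}

\subsection{Transfer matrices}\label{sec:transfer}
We use the transfer matrix method for dimers, which goes back to Lieb~\cite{Lieb}. A \emph{row of length $L$} is a trapezoid of $2L+1$ unit triangles whose horizontal sides have lengths $L$ and $L+1$, in either order. We identify each of its unit triangles with its horizontal edge, which we call a \emph{segment}. Let $A$ be the adjacency matrix between lower and upper segments.

For any matrix $A'$, let $\Lambda A'$ be the matrix of all its minors. It is indexed by subsets, and its entry is $0$ when the two subsets have different sizes. Its operator norm is the product of those singular values of $A'$ that exceed $1$. The graph of a row is a path, so each entry of $\Lambda A$ is the number, $0$ or $1$, of perfect matchings between two sets of unit triangles.

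Given a matching in a stack of rows, record on each horizontal line the set of segments that no matching edge crosses. This expresses $Z_\mu$ of the stack as an entry of a product of matrices
\begin{equation}\label{eq:transfer}
D\,(\Lambda A)\,D',
\end{equation}
one for each row. Here $D(\alpha,\alpha')=\mu^{|\alpha\setminus\alpha'|}$ for sets of lower segments $\alpha'\subseteq\alpha$, the other entries are $0$, and $D'$ is the transpose of the analogous matrix for upper segments. Both are tensor powers of a $2\times2$ matrix of norm at most $1+\mu$. So $\|D\|\|D'\|\le(1+\mu)^{2L+1}$.

Let the long side of the row span the abscissas $[0,L+1]$, and index each segment by the abscissa $x$ of its midpoint. The matrix $G=AA^{T}$ is tridiagonal. Whichever side is the lower one, its nonzero eigenvalues and their unit eigenvectors are
\begin{equation}\label{eq:spectrum}
2+2\cos\theta_i,\qquad \sqrt{\tfrac2{L+1}}\,\sin(x\theta_i),\qquad\text{where }\theta_i=\tfrac{\pi i}{L+1},\quad 1\le i\le L .
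\end{equation}
Put $\lambda_L=\|\Lambda A\|$. Then
\begin{equation}\label{eq:lambda}
\log\lambda_L=\frac L\pi\int_0^{2\pi/3}\log\Big(2\cos\frac\theta2\Big)d\theta+O(1)=\beta L+O(1).
\end{equation}
The last equality follows from $2\cos\frac\theta2=2\sin\theta/(2\sin\frac\theta2)$ and the fact that $\log(2\sin t)$ is symmetric about $\pi/2$ and has integral $0$ on $[0,\pi]$.

As a first application, we show that black monomers of very small weight hardly affect the count.

\begin{lemma}\label{lem:soft}
For all $k$ and all $\mu>0$, \ $\mu^kl_k\le Z_\mu(T_k)\le\mu^kl_k\,e^{2\mu k^2}$.
\end{lemma}

\begin{proof}
There are $k$ more white than black vertices in $T_k$. Sorting matchings by their set $S$ of black monomers gives
\[
r_k:=\frac{Z_\mu(T_k)}{\mu^kl_k}=\sum_{S\subseteq B_k}\mu^{2|S|}e^{g(B_k\setminus S)-g(B_k)}\ge1 .
\]
Let $B^1,B^2,\dots$ be the black vertex sets of the upward cells of $T_{nk}$, and let $S_i\subseteq B^i$. Removing the $S_i$ one at a time and using submodularity, we get
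\[
g\Big(B_{nk}\setminus\bigcup_iS_i\Big)-g(B_{nk})\ge\sum_i\big(g(B^i\setminus S_i)-g(B^i)\big).
\]
Hence $r_{nk}\ge r_k^{n^2/2}$. On the other hand $Z_\mu(T_{nk})\le(1+\mu)^{n^2k^2}\prod_{L<nk}\lambda_L$. So~(\ref{eq:santos}) and~(\ref{eq:lambda}) give $\log r_{nk}\le\mu n^2k^2+o(n^2)$ as $n\to\infty$, with $k$ and $\mu$ fixed. Thus $\log r_k\le2\mu k^2$.
\end{proof}

\subsection{Perturbing a row}
We regard functions on the lower segments of a row as diagonal matrices. The treatment of a difference of projections in the next proof is standard in the study of Fermi gases; see for example~\cite{FLLS}.

\begin{lemma}\label{lem:row}
Let $0\le\tau\le1$. Let $v$ be a real function on the lower segments of a row of length $L$ that vanishes outside $[L/4,3L/4]$. Suppose that $|v(x)|\le\tau$ and $|v(x)-v(y)|\le 200\,\tau|x-y|/L$ for all $x,y$. Then
\[
\log\|\Lambda(e^vA)\|\le\log\lambda_L+\frac23\sum_xv(x)+C(\tau+L\tau^2).
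\]
\end{lemma}

\begin{proof}
Put $u=e^{2v}-1$ and $W=G^{1/2}uG^{1/2}$, so that $\|W\|\le C\tau$. The matrices $e^vGe^v$ and $G+W$ have the same eigenvalues. Writing $\log_+y=\log\max(y,1)$, we get
\[
2\log\|\Lambda(e^vA)\|=\tr\log_+(G+W).
\]

Let $\Pi$ be the spectral projection of $G$ for the eigenvalues greater than $1$, and let $\Pi^\perp=1-\Pi$. By~(\ref{eq:spectrum}),
\[
\Pi(x,y)=\kappa(x-y)-\kappa(x+y),\qquad\text{where }\kappa(n)=\frac1{L+1}\sum_{\theta_i<2\pi/3}\cos n\theta_i .
\]
Summing a geometric series gives $|\kappa(n)|\le1/\dist(n,(2L+2)\mathbb Z)$. Hence $|\Pi(x,y)|\le2/|x-y|$ for $x\neq y$, and $\Pi(x,x)=\frac23+O(1/L)$ on the support of $v$. In the Hilbert--Schmidt norm,
\begin{equation}\label{eq:HS}
\|\Pi W\Pi^\perp\|_{\HS}^2\le16\,\|\Pi u-u\Pi\|_{\HS}^2=16\sum_{x,y}\Pi(x,y)^2(u(x)-u(y))^2\le C\tau^2 .
\end{equation}

Write $\log_+y=\psi(y)+(y-1)_+$. The function $\psi$ is concave and continuously differentiable. So Klein's trace inequality gives
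\begin{equation}\label{eq:klein}
\tr\psi(G+W)\le\tr\psi(G)+\tr(\psi'(G)W).
\end{equation}

For the other summand put $H=G-1$. Let $\Pi'$ be the spectral projection of $H+W$ for its positive eigenvalues, and let $\Theta=\Pi'-\Pi$. Then $0\le\Theta^2\le1$. Expanding $\Theta^2$ shows that $\Pi\Theta\Pi=-\Pi\Theta^2\Pi$ and $\Pi^\perp\Theta\Pi^\perp=\Pi^\perp\Theta^2\Pi^\perp$. Hence $\tr(H\Theta)=-\tr(|H|\Theta^2)$ and, by~(\ref{eq:HS}),
\[
\tr(W\Theta)\le\|W\|\tr\Theta^2+2\|\Pi W\Pi^\perp\|_{\HS}\|\Theta\|_{\HS}\le C\tau(1+\tr\Theta^2).
\]
Since $\tr(H+W)_+=\tr\big((H+W)(\Pi+\Theta)\big)$, we obtain
\begin{equation}\label{eq:plus}
\tr(H+W)_+\le\tr H_++\tr(\Pi W)+C\tau+\tr\,(C\tau-|H|)_+ .
\end{equation}
By~(\ref{eq:spectrum}), $H$ has $O(1+L\tau)$ eigenvalues in $[-C\tau,C\tau]$. So the last term is $O(\tau+L\tau^2)$.

Now add~(\ref{eq:klein}) and~(\ref{eq:plus}). Because $G^{1/2}(\psi'(G)+\Pi)G^{1/2}=\Pi$, the two terms linear in $W$ add up to
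$\tr(\Pi u)=\frac43\sum_xv(x)+O(\tau+L\tau^2)$.
\end{proof}

\section{The number of tilings to second order}\label{sec:count}

In this section $k$ is large and $\mu=k^{-3}$. A \emph{region} is any set $V$ of at most $k^3$ vertices. We put $F(V)=\log Z_\mu(V)$. The probability measure $\Prob_V$ gives each matching of $V$ a mass proportional to its weight in $Z_\mu(V)$, and $\E_V$ is the corresponding expectation. We write $\D(p,r)$ for the disc of center $p$ and radius $r$, and also for the set of vertices in it.

\subsection{Interaction and flux}
The \emph{interaction} of two disjoint subsets $X,Y$ of a region $V$ is
\[
I_V(X,Y)=F(V)-F(V\setminus X)-F(V\setminus Y)+F(V\setminus(X\cup Y)).
\]
The \emph{flux} of a matching $M$ with respect to a function $f$ on the vertices is
\[
J_f(M)=\sum_{wb\in M}(f(w)-f(b)),
\]
where $w$ is the white end of the edge and $b$ the black one.

\begin{lemma}\label{lem:interaction}
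Let $f:V\to[0,1]$ be equal to $1$ on $X$ and to $0$ on $Y$. Suppose that the numbers $\E_{V\setminus S}J_f$, for $S\subseteq X\cup Y$, all lie in an interval of length $\omega$. Then
\[
|I_V(X,Y)|\le C(1+\omega\log k).
\]
\end{lemma}

\begin{proof}
If $X$ is the disjoint union of $X_1$ and $X_2$, then $I_V(X,Y)=I_V(X_1,Y)+I_{V\setminus X_1}(X_2,Y)$, and the hypothesis holds for both terms. So we may assume that all vertices of $X$ have the same sign $\epsilon$.

Give weight $e^s$ to the vertices of $X$, weight $e^t$ to those of $Y$, and weight $\mu$ to the others. Here $s$ and $t$ range over $[\log\mu,-2\log\mu]$, an interval of length $9\log k$. Let $\Psi(s,t)=\log Z(V)$.

For $v\in U\subseteq V$ we have $Z(U)=z_vZ(U-v)+\sum_{u}Z(U-v-u)$, where $u$ runs over the neighbors of $v$ in $U$. All weights are at least $\mu$, so $Z(U-v-u)\le Z(U-v)/\mu$. Hence deleting a vertex of weight $\mu^{-2}$ divides $Z$ by a number between $\mu^{-2}$ and $\mu^{-2}(1+3\mu)$. Apply this to all such vertices at the four corners of the range of $(s,t)$. The powers of $\mu^{-2}$ cancel, and $|V|\le1/\mu$, so
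\[
I_V(X,Y)=\iint\partial_s\partial_t\Psi\,ds\,dt+O(1).
\]

Consider the random matching defined by these weights, with expectation $\E_{s,t}$. Let $c_v$ be $\epsilon_v$ if $v$ is a monomer, and $0$ otherwise. Lemma~\ref{lem:HL} says that $\Cov(c_u,c_v)\le0$ for $u\ne v$. The sums $\sum_vc_v$ and $J_f+\sum_vf(v)c_v$ do not depend on the matching. So, for $x\in X$,
\[
\sum_{y\in Y}|\Cov(c_x,c_y)|\le-\sum_{v\in V}(1-f(v))\Cov(c_x,c_v)=-\Cov(c_x,J_f).
\]
Summing over $x$ gives $|\partial_s\partial_t\Psi|\le-\epsilon\,\partial_s\E_{s,t}J_f$.

Finally, write $z_v=\mu+(z_v-\mu)$ for $v\in X\cup Y$ and expand. This shows that the law of the matching is a convex combination of the measures $\Prob_{V\setminus S}$ with $S\subseteq X\cup Y$. Thus $\E_{s,t}J_f$ stays in the given interval, and $\int|\partial_s\partial_t\Psi|\,ds\le\omega$ for each $t$.
\end{proof}

\subsection{The flux is small for every boundary}
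Fix one of the three edge directions. For a function $h$ on the plane with bounded support, let
\[
\phi_h(M)=\sum_eh(e)\Big(\mathbf 1_{e\in M}-\frac13\Big).
\]
The sum is over all lattice edges of that direction, and $h$ is evaluated at their midpoints. The white and black ends of such an edge with midpoint $p$ are $p+\delta$ and $p-\delta$, for a fixed vector $\delta$. If $f$ is a function on the plane with bounded support, put $f_\delta(p)=f(p+\delta)-f(p-\delta)$. Then $J_f$ is the sum of the $\phi_{f_\delta}$ over the three directions, plus a constant that depends only on $f$.

A \emph{bump of scale $m\ge1$ and center $p$} is a function that vanishes outside $\D(p,m)$ and has Lipschitz constant at most $m^{-2}$. A bump $h$ satisfies $|h|\le1/m$ and $|\phi_h|\le Cm$. Multiplying by a partition of unity with Lipschitz constants $O(1/m)$ gives the following fact.
\begin{itemize}
\item[($*$)] Suppose that $|h|=O(1/m)$, that $h$ has Lipschitz constant $O(1/m^2)$, and that its support is covered by $O(1)$ discs of radius $m$. Then $h$ is a linear combination, with coefficients $O(1)$, of $O(1)$ bumps of scale $m$ centered within distance $m$ of its support.
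\end{itemize}

We first control $\phi_h$ for one convenient choice of boundary.

\begin{lemma}\label{lem:reference}
Let $h$ be a bump of scale $m\le k$ and center $p$, and fix a direction. There is a convex combination $\Prob_*$ of measures $\Prob_V$, with regions $V\supseteq\D(p,20m)$, such that
\[
\log\E_*e^{t\phi_h}\le C(1+t^2)\qquad\text{for all real }t.
\]
\end{lemma}

\begin{proof}
After a rotation, the edges in $\phi_h$ are those that cross horizontal segments. Take an even $L$ with $100m\le L\le102m$. Form a stack of $L$ rows of length $L$, each the mirror image of the previous one, with short sides at the bottom and at the top. Place its center within distance $2$ of $p$. For large $k$ the stack is a region.

Let $\alpha$ and $\alpha'$ be sets of bottom and top segments. Let $V_{\alpha,\alpha'}$ be the stack without the unit triangles of the other bottom and top segments. It contains $\D(p,20m)$, and $Z_\mu(V_{\alpha,\alpha'})$ is the $(\alpha,\alpha')$ entry of the product of the matrices~(\ref{eq:transfer}).

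Let $A$ be the matrix of the first row. By the Perron--Frobenius theorem, $(\Lambda A)(\Lambda A)^T$ has a nonnegative unit eigenvector $\Omega$ with eigenvalue $\lambda_L^2$. Let $\Prob_*$ be the combination of the measures $\Prob_{V_{\alpha,\alpha'}}$ with coefficients proportional to $\Omega(\alpha)\Omega(\alpha')Z_\mu(V_{\alpha,\alpha'})$. These numbers add up to at least $\lambda_L^L$, which is the contribution of the matchings without monomers.

For $|t|>m$ the claim follows from $|\phi_h|\le Cm$. Otherwise put $\tau=|t|/m$ and $v=-th$. For a horizontal segment $x$, let $s_x$ be $1$ if the unit triangle above $x$ is matched inside its row, and $0$ otherwise. That triangle is either matched inside its row, or matched across $x$, or a monomer. Since $|v|\le1$,
\[
t\phi_h\le\sum_xv(x)\Big(s_x-\frac23\Big)+\#\{\text{monomers}\}.
\]
Weighting each matching by the exponential of the right side changes~(\ref{eq:transfer}) in two ways: $\mu$ becomes $e\mu$, and $\Lambda A$ becomes $e^{-\frac23\sum v(x)}\Lambda(e^vA)$, with the sum over the lower segments of that row. Only $O(m)$ rows have $v\neq0$, and Lemma~\ref{lem:row} applies to them. Bounding the product by the product of the norms, we get
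\[
\E_*e^{t\phi_h}\le(1+e\mu)^{k^3}\exp\big(Cm(\tau+L\tau^2)\big)\le\exp\big(C(1+t^2)\big).\qedhere
\]
\end{proof}

The next result is the main step of the proof. It assumes nothing about the region outside a disc.

\begin{theorem}\label{thm:flux}
Let $h$ be a bump of scale $m\le k$ and center $p$. Then $|\E_V\phi_h|\le C\log k$ for every region $V\supseteq\D(p,20m)$ and each of the three directions.
\end{theorem}

\begin{proof}
Let $q(m)$ be the supremum of $|\E_V\phi_h|$ over all the choices in the statement with scale $m$. We have $q(m)\le Cm$. We claim that, for $4\le m\le k$,
\begin{equation}\label{eq:recursion}
q(m)\le C_0\sqrt{1+q(m/4)\log k},
\end{equation}
with $C_0$ absolute. This suffices. Indeed, take $K\ge\max(1,2C_0^2)$ such that $q(m)\le K\log k$ for $1\le m<4$. Then~(\ref{eq:recursion}) carries this bound from $m/4$ to $m$.

Fix $h$ and $V$. Put $U=\D(p,m+1)$, $V_0=\D(p,20m)$ and $Y=V\setminus V_0$. The value $\phi_h(M)$ depends only on the set $M_0$ of edges of $M$ that meet $U$. Given $M_0$, let $X\subseteq\D(p,2m)$ consist of $U$ and the ends of these edges. The probability of $M_0$ under $\Prob_V$ is
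\[
\mu^{|X|-2|M_0|}\,e^{F(V\setminus X)-F(V)} .
\]
So the ratio of its probabilities under $\Prob_{V_0}$ and $\Prob_V$ is $e^{I_V(X,Y)}$.

To bound this interaction, take a smooth $f$ with values in $[0,1]$, equal to $1$ on $\D(p,10m)$ and to $0$ outside $\D(p,11m)$, with first derivatives $O(1/m)$ and second derivatives $O(1/m^2)$. By ($*$), each $f_\delta$ is a bounded combination of bumps of scale $m/4$, whose centers are at distance between $9m$ and $12m$ from $p$. The discs of radius $20\cdot m/4$ around these centers lie in $V\setminus(X\cup Y)$. Hence Lemma~\ref{lem:interaction} applies with $\omega=Cq(m/4)$, and
\[
|I_V(X,Y)|\le\Gamma:=C\big(1+q(m/4)\log k\big).
\]

This holds for every $M_0$ and every region containing $V_0$. So the laws of $M_0$ in any two such regions differ by a factor of at most $e^{2\Gamma}$. By Jensen's inequality and Lemma~\ref{lem:reference},
\[
t\,\E_V\phi_h\le\log\E_Ve^{t\phi_h}\le2\Gamma+\log\E_*e^{t\phi_h}\le2\Gamma+C(1+t^2).
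\]
Taking $t=\pm\sqrt\Gamma$ proves~(\ref{eq:recursion}).
\end{proof}

\subsection{Unions of cells}
Call two cells \emph{adjacent} if they have a common side. The next lemma allows the two cells to have a common corner.

\begin{lemma}\label{lem:cells}
Let the region $V$ be a union of cells, and let $X,Y$ be distinct non-adjacent cells of $V$. Then $|I_V(X,Y)|\le C\log^3k$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty]$. In each of the three cells adjacent to $X$, whether or not it is in $V$, take barycentric coordinates $\xi_0,\xi_1,\xi_2$ with $\xi_0=0$ on the common side, and put
\[
f=\chi\Big(\frac{\xi_0}{\xi_1\xi_2}\Big).
\]
Put $f=1$ on $X$ and $f=0$ on the rest of the plane, which includes $Y$. Then $f$ is smooth except at the corners of $X$. It is locally constant outside the three sets $\{\xi_1\xi_2\le\xi_0\le2\xi_1\xi_2\}$.

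Let $r$ be the distance to the nearest corner of $X$. At a point of one of these sets with, say, $\xi_1\ge\xi_2$, we have $\xi_1\ge1/4$ and $\xi_2/4\le\xi_0\le2\xi_2$. So $\xi_0$ and $\xi_2$ are both of order $r/k$. Therefore the point is at distance at least $cr$ from the boundary of its cell, and the first and second derivatives of $f$ there are $O(1/r)$ and $O(1/r^2)$.

Split each $f_\delta$ by a dyadic partition of unity in $r$. One piece is supported where $r\le r_0$, for a large constant $r_0$, and contributes $O(1)$ to $J_f$. There are $O(\log k)$ other nonzero pieces. The one supported where $2^{j-1}\le r\le2^{j+1}$ has size $O(2^{-j})$ and Lipschitz constant $O(4^{-j})$. By ($*$) it is a bounded combination of bumps of scale $m=c'2^j$. We choose the constant $c'$ small, and then $r_0$ large, so that $1\le m\le k$ and the disc of radius $20m$ around the center of each bump lies inside one cell adjacent to $X$.

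Let $h$ be one of these bumps, and let $S\subseteq X\cup Y$. If the cell of $h$ is in $V$, then it is in $V\setminus S$, and Theorem~\ref{thm:flux} gives $|\E_{V\setminus S}\phi_h|\le C\log k$. If it is not in $V$, then $\phi_h$ is constant on the matchings of $V$. So Lemma~\ref{lem:interaction} applies with $\omega=O(\log^2k)$.
\end{proof}

All vertices have the same weight, so $F$ is invariant under all symmetries of the lattice, including those that exchange the colors. Thus it takes one value $F_1$ on every cell, and one value $2F_1+F_2$ on every union of two adjacent cells.

\begin{corollary}\label{coro:local}
For each fixed $j$, \ $F(T_{jk})=j^2F_1+3\binom j2F_2+O_j(\log^3k)$.
\end{corollary}

\begin{proof}
For a set $\mathcal W$ of cells of $T_{jk}$, put
\[
\widehat F(\mathcal W)=\sum_{\mathcal W'\subseteq\mathcal W}(-1)^{|\mathcal W\setminus\mathcal W'|}F\Big(\bigcup\mathcal W'\Big).
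\]
By M\"obius inversion, $F(T_{jk})=\sum_{\mathcal W}\widehat F(\mathcal W)$. If $\mathcal W$ contains two non-adjacent cells $X$ and $Y$, then $\widehat F(\mathcal W)$ is a signed sum of $2^{|\mathcal W|-2}$ interactions of $X$ and $Y$, to which Lemma~\ref{lem:cells} applies. No three cells are pairwise adjacent. So the remaining nonempty sets are the $j^2$ single cells, where $\widehat F=F_1$, and the $3\binom j2$ adjacent pairs, where $\widehat F=F_2$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $a_k=\log l_k-\beta k^2/2$. The limit $\gamma=\lim a_k/k$ exists, is finite and exceeds $1.46$. For all $k\ge2$,
\[
\gamma k-C\log^3k\le a_k\le\gamma k .
\]
\end{theorem}

\begin{proof}
Eliminate $F_1$ and $F_2$ from Corollary~\ref{coro:local} by means of the cases $j=1,2$:
\[
F(T_{jk})=jF(T_k)+\binom j2\big(F(T_{2k})-2F(T_k)\big)+O_j(\log^3k).
\]
By Lemma~\ref{lem:soft}, $F(T_{jk})=\log l_{jk}+jk\log\mu+O(j^2/k)$. When we substitute this, the terms in $\log\mu$ cancel. The function $n\mapsto\beta n^2/2$ satisfies the same relation with no error. So, with $d_k=a_{2k}-2a_k$,
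\begin{equation}\label{eq:additive}
a_{jk}=ja_k+\binom j2d_k+O_j(\log^3k).
\end{equation}
This no longer involves $\mu$. After enlarging the constants it holds for all $k\ge2$.

The case $j=4$ says that $d_{2k}=4d_k+O(\log^3k)$. By~(\ref{eq:santos}), $4^{-i}d_{2^ik}\to0$ as $i\to\infty$. Hence
\[
|d_k|\le C\sum_{i\ge0}4^{-i}\log^3(2^ik)\le C\log^3k .
\]
Moreover $d_k\ge0$, by Proposition~\ref{prop:super}. So the limit
\[
\gamma_k=\lim_{i\to\infty}\frac{a_{2^ik}}{2^ik}=\frac1k\Big(a_k+\sum_{i\ge0}2^{-i-1}d_{2^ik}\Big)
\]
is finite for every $k\ge1$, and $0\le\gamma_kk-a_k\le C\log^3k$ for $k\geq 2$.

Now fix $j$, take $k=2^i$ in~(\ref{eq:additive}), divide by $j2^i$ and let $i\to\infty$. This gives $\gamma_j=\gamma_1$. So the two inequalities hold with $\gamma=\gamma_1$.

Finally, $l_{16}>1.38\cdot10^{28}$ by~\cite[Table 1]{Santos}. Hence $\gamma\ge a_{16}/16>1.46$.
\end{proof}

\begin{question}\label{q:log}
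Is $\gamma k-a_k$ of order exactly $\log k$? We expect so, but the method above does not reach it. One of our three logarithms counts the scales at a corner, and the other two come from the range of weights in Lemma~\ref{lem:interaction}. Also, does $\gamma$ have an integral formula, as $\beta$ does?
\end{question}

\end{document}
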